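\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\C{\mathbb C}
\def\D{\mathcal D}
\def\la{\langle}
\def\ra{\rangle}
\def\ot{\otimes}
\def\rank{\operatorname{rank}}
\def\rng{\operatorname{rng}}

\begin{document}
\title{Multiplicative Preservers on $B(H)$ by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of Moln\'ar's theorems on
continuous multiplicative maps which preserve the rank, on $B(H)$ and on
its projections. The proofs use neither Gleason's theorem nor any
structure theorem for Jordan homomorphisms, linear preservers, matrix
semigroups or projective spaces. The same method handles corank
preservers, where the original statement needs a correction, and
spectrum non-increasing *-semigroup endomorphisms.
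\end{abstract}
\maketitle

\section{Introduction}

A multiplicative bijection of a prime ring with a nontrivial idempotent
is additive \cite{Mar}. Without surjectivity, additivity has to come
from some other assumption. For matrices this question was studied by
Jodeit and Lam \cite{JL} and, for spectrum preservers, by Hochwald
\cite{Hoch}. Moln\'ar \cite{Mol} took it up for operators on a separable
Hilbert space. His central result says that a continuous multiplicative
rank preserver has the form $A\mapsto TAS$, up to a singular summand if
the map is defined only on the projections.

The proof in \cite{Mol} extends the map from the projections to a linear
map by Gleason's theorem for signed measures. It then applies the
Jacobson--Rickart theorem \cite{JR} and Hou's description of linear rank
preservers \cite{Hou}. The result on $B(H)$ follows from this after an
analysis of the action on scalars. The companion theorem on the spectrum
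rests on the Bunce--Wright theorem \cite{BW}. Under related hypotheses,
the last remark of \cite{MolLoc} sketches another route, through
\cite{JL} and \cite{Hou}. Rank preservers on Banach spaces are the
subject of a later paper of An and Hou \cite{AH}, which we have not been
able to consult. Close to the result on projections are the theorem of
Pankov and Vetterlein \cite{PV} on orthogonality preserving lineations,
proved with Gleason's theorem and generalized semilinear maps, and
Chirvasitu's theorem \cite[Theorem 0.1]{Chi} on maps of Grassmannians
which respect the lattice operations on commuting pairs.

In this note we do not linearize the map $\phi$. Instead we write down a
map $T$ on vectors such that $\phi(A)T=TA$. On $B(H)$, the additivity of
$T$ comes from the fact that three vectors in a plane are linearly
dependent. On the projections, it comes from a nearest point argument
in dimension three, followed by a parallelogram argument. None of the
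results just quoted is used.

Several ingredients are borrowed. The formula for $T$ in the proof of
Theorem~\ref{T:rank} is the classical one for showing that automorphisms
of operator algebras are inner (cf.\ \cite{Eid}). Spreading one additive
relation by multiplication is familiar from \cite{JL, Mar} and is
explicit in \cite[Lemma 3.2]{GKT}. Lemma~\ref{L:near} is a variant of
geometric arguments of Bell \cite{Bell} and Piron (see \cite{CKM}). The
parallelogram argument comes from the usual proof of the fundamental
theorem of projective geometry (cf.\ \cite{Fau}). From Moln\'ar
\cite{Mol, MolStar} we take Lemma~\ref{L:sep}, the splitting along the
idempotent $TS$, the rank count \eqref{E:add}, the removal of $\phi(0)$,
and the way of obtaining \eqref{E:compl} by a limit. The proof of
Theorem~\ref{T:corank} shortens his minimal rank argument.

We turn to notation. Let $B(H)$ be the algebra of bounded linear
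operators on a complex Hilbert space $H$, and $P(H)$ the set of its
self-adjoint idempotents, called projections. Idempotents $E,F$ are
orthogonal if $EF=FE=0$. We write $(x\ot y)z=\la z,y\ra x$, and $P_x$ is
the projection onto $\C x$ for $x\neq0$. Continuity refers to the norm.
A map on $P(H)$ is multiplicative if $\phi(PQ)=\phi(P)\phi(Q)$ whenever
$PQ\in P(H)$, that is, whenever $P$ and $Q$ commute.

A \emph{semilinear operator} will mean a bounded operator which is
linear or conjugate-linear; this alternative is its \emph{type}. Its
adjoint is taken with respect to $\operatorname{Re}\la\cdot,\cdot\ra$
and has the same type. A continuous additive map is bounded and
real-linear, so we have the following criterion.
\begin{itemize}
\item[($*$)] A nonzero continuous additive map $T$ such that
$T(ix)=c\,Tx$ for all $x$, with a constant $c\in\C$, is a semilinear
operator.
\end{itemize}
Indeed, replacing $x$ by $ix$ shows that $c^2=-1$. Finally, we put
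$\phi^\sharp(A)=\phi(A^*)^*$. The map $\phi^\sharp$ inherits
multiplicativity, continuity and preservation of rank from $\phi$.

\section{Statement of the results}

Throughout, $H$ is a separable complex Hilbert space with $\dim H\geq3$.
The theorems are numbered as in \cite{Mol}, and the first two are the
main ones. In them we need the rank to be preserved only on projections:
\begin{equation}\label{E:rank}
\rank\phi(P)=\rank P\qquad\text{for every finite rank }P\in P(H).
\end{equation}
In particular, \eqref{E:rank} gives $\phi(0)=0$.

\begin{theorem}\label{T:proj}
Suppose that $\phi:P(H)\to B(H)$ is continuous, multiplicative and
satisfies \eqref{E:rank}. Then there are semilinear operators $T,S$ on
$H$, of the same type and with $ST=I$, such that
\[
\phi(P)=TPS+\phi'(P)\qquad(P\in P(H)).
\]
Here $\phi':P(H)\to B(H)$ is continuous, multiplicative and zero on the
finite rank projections, and $TPS\phi'(Q)=\phi'(Q)TPS=0$ for all
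$P,Q\in P(H)$.
\end{theorem}

On the whole algebra the second summand disappears.

\begin{theorem}\label{T:rank}
Suppose that $\phi:B(H)\to B(H)$ is continuous, multiplicative and
satisfies \eqref{E:rank}. Then there are semilinear operators $T,S$ on
$H$, of the same type and with $ST=I$, such that
\[
\phi(A)=TAS\qquad(A\in B(H)).
\]
\end{theorem}

The corank of $A$ may be defined as $\dim(H/\rng A)$ or as
$\dim(\rng A)^\perp$. We say that $\phi$ preserves the corank if it sends
operators of corank $n$ to operators of corank $n$ for every integer
$n\geq0$. We shall use this only for idempotents, where both definitions
give the dimension of the kernel.

\begin{theorem}\label{T:corank}
Suppose that $\phi:B(H)\to B(H)$ is continuous, multiplicative and
preserves the corank. Then there are semilinear operators $T,S$ on $H$,
of the same type and with $ST=I$, such that
\[
\phi(A)=TAS+(I-TS)\qquad(A\in B(H)).
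\]
In particular, if $\phi(0)=0$, then $T$ is invertible and
$\phi(A)=TAT^{-1}$.
\end{theorem}

\begin{remark}
In the arXiv version of \cite{Mol}, the conclusion $\phi(A)=TAT^{-1}$ is
stated without the condition $\phi(0)=0$, which the proof there uses
tacitly. The condition cannot be dropped. If $H\cong H\oplus H$, then
$A\mapsto A\oplus I$ is continuous and multiplicative and preserves the
corank in either sense, but it does not vanish at $0$. (This map appears
for another purpose in \cite[Remark 3]{MolLoc}.)
\end{remark}

The last theorem concerns the spectrum.

\begin{theorem}\label{T:spect}
Suppose that $\phi:B(H)\to B(H)$ is continuous and multiplicative, and
that $\phi(A^*)=\phi(A)^*$ and $\sigma(\phi(A))\subset\sigma(A)$ for all
$A$. Then
\[
\phi(A)=\sum_nU_nAU_n^*\qquad(A\in B(H))
\]
for a finite or infinite sequence of linear isometries $U_n:H\to H$ such
that $H$ is the orthogonal sum of their ranges.
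\end{theorem}

\section{Proofs}

We begin with three lemmas. The second reduces Theorems~\ref{T:proj} and
\ref{T:rank} to the construction of an intertwining operator.

\begin{lemma}\label{L:scalar}
Let $s,t:X\to Y$ be additive maps of complex vector spaces, where
$\dim X\geq2$. If $t$ sends linearly independent pairs to linearly
independent pairs and $s(x)\in\C t(x)$ for all $x$, then $s=ct$ for some
$c\in\C$.
\end{lemma}

\begin{proof}
Write $s(x)=c_xt(x)$ for $x\neq0$. If $x,y$ are independent, additivity
gives $c_x=c_{x+y}=c_y$. For any two nonzero vectors there is a third
which is independent of each of them, so $c_x$ is constant.
\end{proof}

\begin{lemma}\label{L:split}
Let $\D$ be $P(H)$ or $B(H)$, and let $\phi:\D\to B(H)$ be
multiplicative and satisfy \eqref{E:rank}. Suppose that $T,R$ are
nonzero semilinear operators with
\[
\phi(A)T=TA,\qquad\phi^\sharp(A)R=RA\qquad(A\in\D).
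\]
Then there is a semilinear operator $S$ of the same type as $T$, with
$ST=I$, such that $\phi'(A)=\phi(A)-TAS$ is multiplicative, is zero on
the finite rank projections, and satisfies
$TAS\phi'(B)=\phi'(B)TAS=0$ for all $A,B\in\D$.
\end{lemma}

\begin{proof}
Taking adjoints gives $R^*\phi(A)=AR^*$. Hence $R^*T$ commutes with
every $P_x$, so $R^*Tx\in\C x$, and $R^*T=cI$ by Lemma~\ref{L:scalar}.
Choose $x$ with $Tx\neq0$ and $Rx\neq0$. The range of $\phi(P_x)$ is
$\C Tx$, and $R^*\phi(P_x)=(RP_x)^*\neq0$. Thus $c\neq0$.

Put $S=c^{-1}R^*$. Then $ST=I$, which forces the types to agree. The
idempotent $TS$ satisfies $\phi(A)TS=TAS=TS\phi(A)$. So it commutes with
every $\phi(A)$, and $\phi'(A)=\phi(A)(I-TS)$. This gives the
multiplicativity of $\phi'$ and the two zero products. If $P$ is a
finite rank projection, then $\phi(P)$ is the sum of the orthogonal
idempotents $TPS$ and $\phi'(P)$. Since
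$\rank TPS=\rank P=\rank\phi(P)$, we get $\phi'(P)=0$.
\end{proof}

\begin{lemma}\label{L:sep}
If a multiplicative map $\psi:B(H)\to B(H)$ is zero on the finite rank
projections, then $\psi=0$.
\end{lemma}

\begin{proof}
Otherwise $\psi(I)\neq0$, and so $\dim H=\infty$. Index an orthonormal
basis by the rationals. For each real $r$ choose a sequence of distinct
rationals tending to $r$, and let $Q_r$ be the projection onto the
closed span of the corresponding basis vectors. As $I=V^*Q_rV$ for some
isometry $V$, the idempotent $\psi(Q_r)$ is nonzero. Take a unit vector
$z_r$ in its range. For $s\neq r$, the product $Q_rQ_s$ is a finite rank
projection, so $\psi(Q_r)z_s=0$ and
$1\leq\|\psi(Q_r)\|\,\|z_r-z_s\|$. The $z_r$ thus form an uncountable
discrete subset of a separable space, which is impossible.
\end{proof}

We prove Theorem~\ref{T:rank} first, since it no longer depends on
Theorem~\ref{T:proj}.

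\begin{proof}[Proof of Theorem~\ref{T:rank}]
Fix orthonormal vectors $e,f$ and a nonzero $u\in\rng\phi(P_e)$, and set
\[
Tx=\phi(x\ot e)u\qquad(x\in H).
\]
Then $T$ is continuous, $T0=0$ and $Te=u$. From $A(x\ot e)=(Ax)\ot e$ we
obtain
\begin{equation}\label{E:inter}
\phi(A)Tx=T(Ax)\qquad(A\in B(H),\ x\in H).
\end{equation}
By \eqref{E:inter}, the vectors $Te$, $Tf$, $T(e+f)$ lie in the
two-dimensional range of $\phi(P_e+P_f)$. So there is a nontrivial
relation $\alpha Te+\beta Tf+\gamma T(e+f)=0$. Applying
$\phi(x\ot e+y\ot f)$ to it gives
\[
\alpha Tx+\beta Ty+\gamma T(x+y)=0\qquad(x,y\in H).
\]
The choices $(x,y)=(e,0)$ and $(0,e)$ show that $\alpha=\beta=-\gamma$.
Hence $T$ is additive.

Likewise, $T(ie)$ lies in $\rng\phi(P_e)=\C u$, say $T(ie)=c\,Te$.
Applying $\phi(x\ot e)$ gives $T(ix)=c\,Tx$. By ($*$), $T$ is a
semilinear operator.

The same construction for $\phi^\sharp$ yields $R$. Now
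Lemma~\ref{L:split} gives $\phi(A)=TAS+\phi'(A)$, and $\phi'=0$ by
Lemma~\ref{L:sep}.
\end{proof}

\begin{remark}
If $\dim H=\infty$, continuity need not be assumed in
Theorem~\ref{T:rank}, nor therefore in Theorem~\ref{T:corank}. It served
only to make $T$ and $R$ continuous. A discontinuous additive map $T$ is
unbounded on every ball about $0$. Given an orthonormal sequence
$(e_n)$, we could then find $x_n$ with $\|x_n\|\leq2^{-n}$ and
$\|Tx_n\|>n\|Te_n\|$. This contradicts $Tx_n=\phi(A)Te_n$, where
$A=\sum_nx_n\ot e_n$. The same applies to $R$.
\end{remark}

The next lemma takes the place of Gleason's theorem.

\begin{lemma}\label{L:near}
Let $e$ be a unit vector in a three-dimensional Hilbert space $V$, and
let $\Pi=e+e^\perp$. Suppose that $Z\subset V$ contains $e^\perp$ and
contains the span of any two of its elements which are orthogonal. If
$Z\cap\Pi$ is closed and nonempty, then $e\in Z$.
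\end{lemma}

\begin{proof}
Let $x=e+a$ be a point of $Z\cap\Pi$ of least norm, and suppose that
$a\neq0$. Choose $b$ orthogonal to $e$ and $a$ with $\|b\|=\|x\|$, and
put $k=\|x\|^2/\|a\|^2$. Since $b\in Z$ and $b\perp x$, we have
$x+b\in Z$. The vector $b-ka\in e^\perp$ is orthogonal to $x+b$, so
their sum $y=x+2b-ka$ belongs to $Z\cap\Pi$. Moreover,
$\la y,x\ra=\|x\|^2-k\|a\|^2=0$. Therefore $(1-s)x+sy\in Z\cap\Pi$ for
every real $s$. The squared norm of this vector is
$(1-s)^2\|x\|^2+s^2\|y\|^2$, which is less than $\|x\|^2$ for small
$s>0$. This contradicts the choice of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:proj}]
For $x\neq0$, write $E_x$ for the rank-one idempotent $\phi(P_x)$ and
$L_x$ for its range. By multiplicativity,
\begin{equation}\label{E:act}
\phi(P)E_x=E_x\phi(P)=
\begin{cases}
E_x&\text{if }x\in\rng P,\\
0&\text{if }x\in\ker P.
\end{cases}
\end{equation}
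If $x\perp y$ are nonzero, then $E_x+E_y$ is an idempotent of rank two
which is unchanged by multiplication by $\phi(P_x+P_y)$ on either side.
The latter idempotent also has rank two, so
\begin{equation}\label{E:add}
\phi(P_x+P_y)=E_x+E_y.
\end{equation}

We first show that
\begin{equation}\label{E:nonzero}
E_xE_e\neq0\qquad\text{whenever }\la x,e\ra\neq0.
\end{equation}
Suppose this fails for some $x$ and $e$, where we may take $\|e\|=1$.
Let $V$ be a three-dimensional subspace containing both vectors, and let
$Z$ consist of $0$ and the nonzero $z\in V$ with $E_zE_e=0$. Then $Z$
contains $V\cap e^\perp$. If $z\neq0$ lies in the span of nonzero
orthogonal vectors $p,q\in Z$, then $E_zE_e=E_z(E_p+E_q)E_e=0$ by
\eqref{E:act} and \eqref{E:add}. The set $Z\cap\Pi$ is closed by
continuity and contains $x/\la x,e\ra$. Lemma~\ref{L:near} gives
$E_e=0$, which is absurd.

It follows that
\begin{equation}\label{E:lines}
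L_x\neq L_y\quad\text{and}\quad L_{x+y}\subset L_x+L_y
\qquad\text{for independent }x,y.
\end{equation}
Indeed, if $z$ is orthogonal to $x$ but not to $y$, then $E_z$
annihilates $L_x$ but not $L_y$. Also, all three lines lie in the
two-dimensional range of $\phi(P)$, where $P$ projects onto the span of
$x$ and $y$.

Now fix a unit vector $e$ and a nonzero $u\in L_e$, and let $K=e^\perp$.
For $a\in K$, two applications of \eqref{E:nonzero} give
$E_eE_{e+a}u=\gamma(a)u$ with $\gamma(a)\neq0$. Define a continuous map
$t:K\to H$ by
\[
u+t(a)=\gamma(a)^{-1}E_{e+a}u.
\]
Thus $u+t(a)$ spans $L_{e+a}$ and is sent to $u$ by $E_e$, and $t(0)=0$.

Let $a,b\in K$ with $b\neq0$. By \eqref{E:lines}, we can write
$u+t(a+b)=\alpha(u+t(a))+w$ with $w\in L_b$. Applying $E_e$ gives
$\alpha=1$, and $w\neq0$ because $L_{e+a+b}\neq L_{e+a}$. Hence
\[
t(a+b)-t(a)\ \text{ spans }L_b.
\]
In particular, $t(b)$ spans $L_b$. For independent $a,b\in K$ we
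conclude, by symmetry, that
\[
t(a+b)-t(a)-t(b)\in L_a\cap L_b=\{0\}.
\]
Independent pairs are dense in $K\times K$, since $\dim K\geq2$, so $t$
is additive. As $t(ia)\in\C t(a)$, Lemma~\ref{L:scalar} and ($*$) show
that $t$ is a semilinear operator.

Extend $t$ to a semilinear operator $T$ on $H$ of the same type by
setting $Te=u$. Every nonzero $x$ is a multiple of a vector in $K$ or in
$e+K$, so $Tx\in L_x$. By \eqref{E:act}, the operators $\phi(P)T$ and
$TP$ agree on $\rng P$ and on $\ker P$. Hence $\phi(P)T=TP$ for every
$P\in P(H)$.

The same construction for $\phi^\sharp$ yields $R$, and
Lemma~\ref{L:split} gives the required decomposition. The map
$\phi'(P)=\phi(P)-TPS$ is clearly continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:corank}]
If $\dim H<\infty$, then $\phi$ preserves the rank and
Theorem~\ref{T:rank} applies, with $TS=I$. So let $\dim H=\infty$. The
idempotent $\phi(I)$ has corank $0$ and therefore equals $I$. Put
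$\psi(A)=\phi(A)-\phi(0)$. Since $\phi(0)\phi(A)=\phi(A)\phi(0)=\phi(0)$,
we have
\[
\psi(A)\psi(B)=\psi(AB)=\phi(A)\psi(B),\qquad\psi(0)=0.
\]
For a finite rank projection $P$ this gives
$\rng\psi(P)\subset\ker\phi(I-P)$, so $\rank\psi(P)\leq\rank P$.

As $\phi$ is not constant, Lemma~\ref{L:sep} provides a least $n\geq1$
such that $\psi$ is nonzero at some projection of rank $n$. By unitary
equivalence, it is nonzero at all of them. Suppose that $n\geq2$. Choose
distinct commuting projections $P,Q$ of rank $n$ whose ranges share a
unit vector $e$. The projections $PQ$, $P-P_e$ and $Q-P_e$ have rank
less than $n$. Hence $\psi(P)$ and $\psi(Q)$ are nonzero orthogonal
idempotents whose ranges lie in $\ker\phi(I-P_e)$. This is impossible,
because that kernel is one-dimensional. So $n=1$.

If $P$ is a projection of rank $m$, then $\rng\psi(P)$ now contains the
ranges of $m$ pairwise orthogonal nonzero idempotents. Thus $\psi$
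satisfies \eqref{E:rank}. By Theorem~\ref{T:rank}, $\psi(A)=TAS$, and
$\phi(0)=\phi(I)-\psi(I)=I-TS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:spect}]
The operator $\phi(\lambda I)$ is normal with spectrum $\{\lambda\}$, so
it equals $\lambda I$. Given a projection $P$, put $A=P+\frac12(I-P)$
and $B=\frac12P+(I-P)$. The operator $\phi(A)$ is self-adjoint with
spectrum in $\{1,\frac12\}$, so $\phi(A)=E+\frac12(I-E)$ for a
projection $E$. Since $AB=\frac12I$, we get $\phi(B)=\frac12E+(I-E)$.
As $A^k\to P$ and $B^k\to I-P$, continuity gives $\phi(P)=E$ and
$\phi(I-P)=I-E$. Thus
\begin{equation}\label{E:compl}
\phi(P)+\phi(I-P)=I.
\end{equation}
If $P'$ is a projection orthogonal to $P$, multiplying by $\phi(P+P')$
gives $\phi(P)+\phi(P')=\phi(P+P')$.

Fix a unit vector $e$ and an orthonormal basis $(u_n)$ of
$\rng\phi(P_e)$, and set $U_nx=\phi(x\ot e)u_n$. From
$(y\ot e)^*(x\ot e)=\la x,y\ra P_e$ we obtain
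\[
\la U_nx,U_my\ra=\la x,y\ra\delta_{nm}.
\]
A map which preserves the inner product is linear, so the $U_n$ are
linear isometries with pairwise orthogonal ranges. As in
\eqref{E:inter}, $\phi(A)U_n=U_nA$ for all $A\in B(H)$. For the
projection $Q=\sum_nU_nU_n^*$ (the sums converge strongly) it follows
that
\[
\phi(A)Q=\sum_nU_nAU_n^*=Q\phi(A),
\]
where the second equality is the adjoint of the first one for $A^*$.
Hence $\psi(A)=(I-Q)\phi(A)$ is multiplicative.

For a unit vector $x$ we have $P_x=(x\ot e)P_e(e\ot x)$. So
$\rng\phi(P_x)$ lies in the closed span of the vectors $U_nx$, and
$\psi(P_x)=0$. By additivity on orthogonal projections, $\psi$ is zero
on all finite rank projections. Lemma~\ref{L:sep} gives
$I-Q=\psi(I)=0$, and the theorem follows.
\end{proof}

\end{document}
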